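# The essential spectrum of curved planar waveguides: an exact stability criterion and critical decay rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krejčiřík and Kříž proved that a curved strip has the same essential spectrum as the straight one if its curvature tends to zero. They asked whether curvature can produce singular continuous spectrum. We give a formula for the essential spectrum with no decay assumption, and a necessary and sufficient condition for its stability in the Dirichlet case. We answer their question affirmatively. We also find the critical power decay of the curvature for absolutely continuous spectrum: the exponent is 1/2, except between the first two thresholds of a Dirichlet or Neumann strip, where it is 1/4.

## 1. Results

### Setting

Scale the width to $\pi$ and put $I=(-\pi/2,\pi/2)$, $\Pi=\mathbb R\times I$. Let the mid-line $\Gamma\subset\mathbb C$ have unit tangent $e^{i\theta(s)}$ and curvature $k=\theta'$. The strip is the image of $\Pi$ under $(s,u)\mapsto\Gamma(s)+iue^{i\theta(s)}$. We always assume that $k$ is real and measurable, with $\|k\|_\infty<2/\pi$.

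With $h=1-uk$, the Laplacian $H_k$ is the operator in $L^2(\Pi,h\,ds\,du)$ with quadratic form
$$\int h^{-1}|\psi_s|^2+h|\psi_u|^2 .$$
Its form domain $V\subset H^1(\Pi)$ encodes Dirichlet, Neumann or *mixed* conditions. Mixed means Dirichlet at $u=-\pi/2$ and Neumann at $u=\pi/2$. We call the first two cases *pure*. The transverse eigenvalues $E_n$, $n\ge1$, are $n^2$, $(n-1)^2$ and $(n-\frac12)^2$ respectively, with real normalised eigenfunctions $\chi_n$.

In [KK] the reference curve is a boundary curve, of curvature $k_0$ say. Then $k=k_0/(1-\pi k_0/2)$, and the two arc lengths are bi-Lipschitz equivalent. So all strips of [KK] are covered, and the hypotheses of Theorems 1 and 2 do not depend on this choice.

### Previous results

*Location.* Theorem 4.1 of [KK] states that $k\to0$ implies $\sigma_{\rm ess}(H_k)=[E_1,\infty)$. The same hypothesis is used for higher-dimensional tubes in [CDFK] and in the recent survey [K]. In [KŠ] there is a particular tube with oscillating curvature whose essential threshold does not drop.

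*Nature.* For Dirichlet strips, singular continuous spectrum is absent if $k,(k')^2,k''=O(|s|^{-1-\epsilon})$ [DEŠ]. It is also absent if $k,k''\to0$ and $k',k'''=O(|s|^{-1-\epsilon})$ [KT]. Further limiting absorption principles are proved in [M]. I know of no earlier example answering the question of [KK, §7], and no result on the absolutely continuous spectrum assuming only $k=O(|s|^{-\alpha})$ with $\alpha<1$.

### New results

Let $\mathcal R(k)$ be the set of weak-$*$ limits in $L^\infty$ of translates $k(\cdot+s_j)$ with $|s_j|\to\infty$.

**Theorem 1.** For all three boundary conditions,
$$\sigma_{\rm ess}(H_k)=\bigcup_{\kappa\in\mathcal R(k)}\sigma(H_\kappa).$$
In particular, $\sigma_{\rm ess}(H_k)=[E_1,\infty)$ if
$$\lim_{|s|\to\infty}\int_s^{s+t}k=0\quad\text{for every }t>0.\tag{1}$$
In the Dirichlet case, (1) is also necessary.

For example, $k=\frac12\sin(s^2)$ satisfies (1). In the Neumann case (1) is not necessary, since $0\in\mathcal R(k)$ already suffices.

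For $E>E_1$, let $r(E)=2$ if the conditions are pure and $E<E_2$, and let $r(E)=1$ otherwise. Put $\alpha_c(E)=1/(2r(E))$ and $\langle s\rangle=(1+s^2)^{1/2}$.

**Theorem 2.** Suppose $|k(s)|\le C\langle s\rangle^{-\alpha}$. Let $J\subset(E_1,\infty)\setminus\{E_2\}$ be a compact interval on which $\alpha>\alpha_c$. Then some spectral measure of $H_k$ has positive density almost everywhere on $J$. Hence:

- if $\alpha>1/2$, then $\sigma_{\rm ac}(H_k)=[E_1,\infty)$;
- if $\alpha>1/4$ and the conditions are pure, then $\sigma_{\rm ac}(H_k)\supset[E_1,E_2]$.

For the converse, consider the Fréchet space of smooth real $\theta$ with $\langle s\rangle^\alpha\theta^{(j)}(s)\to0$ at infinity for all $j\ge0$. Its seminorms are $\|\langle s\rangle^\alpha\theta^{(j)}\|_\infty$, and $C_c^\infty$ is dense in it. Let $\mathcal T_\alpha$ be the open subset where $\|\theta\|_\infty<\pi/4$ and $\|\theta'\|_\infty<2/\pi$.

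These strips do not intersect themselves. Indeed, along a segment in $\Pi$ with direction $(a,b)$, the derivative $e^{i\theta}(ha+ib)$ of the parametrisation stays in one open half-plane. So they satisfy all the hypotheses of [KK, Theorem 4.1].

**Theorem 3.** Let $0\le\alpha<1/2$. For $\theta$ in a dense $G_\delta$ subset of $\mathcal T_\alpha$, the operator $H_{\theta'}$ has no eigenvalue in $[E_1,\infty)$. Moreover, its spectral measures on $\{E>E_1:\alpha<\alpha_c(E)\}$ are carried by a set of Hausdorff dimension zero.

Thus the whole essential spectrum is generically purely singular continuous for $\alpha<1/4$, and for $\alpha<1/2$ in the mixed case. For pure conditions and $1/4<\alpha<1/2$, generically $\sigma_{\rm ac}=[E_1,E_2]$ and the spectrum above $E_2$ is purely singular continuous. The exponents in both theorems are therefore sharp. The endpoint $\alpha=\alpha_c$ is not treated.

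*Credit for methods.* Theorem 1 combines limit operators (see [LS]), the lamination argument of [MT], and the idea of [GJ]. Theorem 3 uses the category method of [S], gaps as barriers [SS], and a Fermi golden rule argument (compare [AHS]). Theorem 2 follows the logarithmic-integral method of [DK], in the local form of [Ki] and [D].

## 2. Preliminaries

Write $Q_j=(j,j+1)\times I$, and call $\psi_n(s)=\int_I\psi\chi_n\,du$ the $n$-th mode of $\psi$. "Local" refers to the variable $s$ only. The *bilinear* form
$$a_{k,z}(\psi,\varphi)=\int h^{-1}\psi_s\varphi_s+h\psi_u\varphi_u-zh\psi\varphi$$
defines $A_k(z)=h(H_k-z):V\to V^*$. This operator is invertible exactly when $z\notin\sigma(H_k)$. For bounded $z$, the inverse has norm at most $C+C/\operatorname{dist}(z,\sigma(H_k))$.

For Lipschitz $\zeta(s)$, the commutator is the functional
$$[A_k(z),\zeta]\psi:\ \varphi\mapsto\int h^{-1}\zeta'(\psi\varphi_s-\psi_s\varphi).\tag{2}$$

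**Lemma 4.** Let $k_j\to k$ weak-$*$, with $\sup_j\|k_j\|_\infty<2/\pi$. Let $z_j\to z$, and let $f_j\to f$ in $L^2_{\rm loc}$. Suppose $\psi^j\in V_{\rm loc}$ are bounded in $L^2_{\rm loc}$ and $A_{k_j}(z_j)\psi^j=f_j$. Then a subsequence converges, in $L^2_{\rm loc}$ and weakly in $V_{\rm loc}$, to a solution of $A_k(z)\psi=f$.

*Proof.* The Caccioppoli inequality and Rellich's theorem give the convergent subsequence. We may assume $P_j=h_j^{-1}\psi^j_s\rightharpoonup P$ locally.

For $\chi\in C_c^\infty(I)$, the equation bounds $\int P_j\chi\,du$ in $H^1_{\rm loc}(\mathbb R)$, so this function converges in $L^2_{\rm loc}$. Hence $k_jP_j\rightharpoonup kP$, and $\psi_s=\lim h_jP_j=hP$. Also $k_j\psi^j\rightharpoonup k\psi$, so $k_j\psi^j_u=\partial_u(k_j\psi^j)\rightharpoonup k\psi_u$. We can now pass to the limit in each term of the equation. ∎

For $f\in L^2(\Pi)$, let $\mu_f^k$ be the spectral measure of the vector $f/h$. Its Stieltjes transform is
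$$m_k(z)=\int\bar f\,A_k(z)^{-1}f.$$
For $k_j$ as in Lemma 4 and $z_j\to z\notin\mathbb R$, we get $m_{k_j}(z_j)\to m_k(z)$. This gives vague convergence of the measures, so
$$\limsup_j\mu_f^{k_j}(\mathcal K)\le\mu^k_f(\mathcal K)\quad\text{for compact }\mathcal K.\tag{3}$$
The same holds with $\mu_f^{k_j}$ replaced by $\pi^{-1}\operatorname{Im}m_{k_j}(E+i\eta_j)\,dE$, where $\eta_j\downarrow0$.

**Couplings between modes.** The part of $a_{k,z}$ that is linear in $k$ is $\int kF[\psi,\varphi]\,ds$, where
$$F[\psi,\varphi]=\int_Iu\,(\psi_s\varphi_s-\psi_u\varphi_u+z\psi\varphi)\,du.$$
Put $U_{mn}=\int u\chi_m\chi_n$ and $B_{mn}=[\chi_m\chi_n]_{-\pi/2}^{\pi/2}$. The coupling between $e^{i\xi s}\chi_m$ and $e^{i\xi's}\chi_n$ is $M_{mn}(\xi\xi')$, where
$$M_{mn}(y)=(y+z)U_{mn}-\int u\chi_m'\chi_n'=\Big(y+z-\frac{E_m+E_n}2\Big)U_{mn}+\frac{B_{mn}}2 .$$
The second equality follows by integrating $u(\chi_m\chi_n)''$ by parts.

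Let $\Sigma=E_{n+1}-E_n$ and $x=u+\pi/2$. Then $\chi_n\chi_{n+1}$ is a multiple of $\cos x\mp\cos\Sigma x$, with the plus sign in the Neumann case. Hence $(U_{n,n+1},B_{n,n+1})$ is a nonzero multiple of $(1-\Sigma^{-2},0)$, $(1+\Sigma^{-2},2)$ or $(1,1)$ in the Dirichlet, Neumann or mixed case respectively. Therefore
$$\begin{gathered}M_{n,n+1}(y)=\tfrac12U_{n,n+1}\,(2y+2z-E_n-E_{n+1}+\beta_n),\\ U_{n,n+1}\ne0,\qquad 0\le\beta_n\le E_{n+1}-E_n .\end{gathered}\tag{4}$$
The last inequality is strict except in the Neumann case with $n=1$.

In the mixed case $B_{11}=2/\pi$. In the pure cases $M_{11}\equiv0$ by parity, and we need the second-order coupling
$$G(\xi_1,\xi_2,\xi_3)=\xi_1\xi_3\int u^2\chi_1^2-\sum_{n\ge2}\frac{M_{1n}(\xi_1\xi_2)M_{1n}(\xi_2\xi_3)}{\xi_2^2+E_n-z}.$$
By Bessel's inequality, $|M_{1n}(y)|\le c_n(|y|+n)$ with $(c_n)\in\ell^2$, for bounded $z$. So $G$ is analytic and uniformly bounded when $z$ is near a compact subset of $(E_1,E_2)$, $\xi_1$ and $\xi_3$ are bounded, and $|\operatorname{Im}\xi_2|$ is small. For $z\in(E_1,E_2)$ and $p>0$,
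$$G(p,0,-p)=-p^2\int u^2\chi_1^2-\sum_{n\ge2}\frac{M_{1n}(0)^2}{E_n-z}<0.\tag{5}$$

## 3. Proof of Theorem 1

Unmarked norms in this section are those of $L^2(\Pi,ds\,du)$.

**The inclusion $\supset$.** Let $E\notin\sigma_{\rm ess}(H_k)$ be real, and let $k(\cdot+s_j)\to\kappa$ with $|s_j|\to\infty$. Let $P$ be the orthogonal projection onto the finite-dimensional space $\ker(H_k-E)$.

Given $f\in L^2$, put $f_j=f(\cdot-s_j,\cdot)$. We can solve $A_k(E)\psi^j=f_j-Pf_j$ with $\|\psi^j\|\le C\|f\|$, and $Pf_j\to0$. Translating back and applying Lemma 4 gives $\psi\in V$ with $A_\kappa(E)\psi=f$. So the self-adjoint operator $H_\kappa-E$ is onto, and $E\notin\sigma(H_\kappa)$.

**The inclusion $\subset$.** Let $E\in\sigma_{\rm ess}(H_k)$. By Weyl's criterion and Rellich's theorem, there are unit vectors $\psi^j$ with at least half their mass in the cells $Q_y$, $|y|>j$, such that $f_j=A_k(E)\psi^j$ has $\|f_j\|\le1/j$.

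Put $b_i=\int_{Q_i}(|\psi^j|^2+j^2|f_j|^2)$. Since $\sum_y\sum_i\langle i\rangle^{-2}b_{y+i}\le C$, there is $|y_j|>j$ with
$$0<\sum_i\langle i\rangle^{-2}b_{y_j+i}\le2C\int_{Q_{y_j}}|\psi^j|^2 .$$
Translate by $y_j$ and normalise on $Q_0$. Lemma 4 yields $\kappa\in\mathcal R(k)$ and a solution $\psi\ne0$ of $A_\kappa(E)\psi=0$ with $\langle s\rangle^{-1}\psi\in L^2$.

By Caccioppoli, $D_n=\|\psi\|^2_{H^1(|s|<n)}$ grows at most polynomially. Hence $\liminf(D_{n+1}-D_n)/D_n=0$. Cutting $\psi$ off between $n$ and $n+1$ and using (2) shows that $A_\kappa(E)$ is not invertible. This proves the formula.

**The criterion.** Condition (1) says exactly that $\mathcal R(k)=\{0\}$, so it is sufficient. For necessity it is enough to show that, in the Dirichlet case, $H_\kappa\ge E_1$ forces $\kappa=0$.

Take real cutoffs $\zeta_n$, equal to 1 on $[-n,n]$, with $\int\zeta_n'^2\to0$. By parity,
$$a_{\kappa,E_1}(\zeta_n\chi_1,\zeta_n\chi_1)=\int h^{-1}\zeta_n'^2\chi_1^2\to0 .$$
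If the form is nonnegative, Cauchy–Schwarz gives
$$0=\lim_n a_{\kappa,E_1}(\zeta_n\chi_1,\varphi)=\int\kappa\chi_1'\varphi$$
for all $\varphi\in C_c^\infty(\Pi)$. Hence $\kappa=0$. ∎

## 4. Opening a gap at a prescribed energy

For $E\in(E_N,E_{N+1})$ put $p_n=\sqrt{E-E_n}$, $n\le N$. Let $Z$ consist of the thresholds $E_n$ and the energies at which $p_1,\dots,p_N$ are rationally dependent. This set is countable, because the $p_n$ are analytic functions with distinct branch points.

**Lemma 5.** Every point of $(E_1,\infty)\setminus Z$ is interior to a compact interval $J$, containing no threshold, with the following property. Let $r$ be the value of $r(\cdot)$ on $J$. For $E\in J$ and $0<\varepsilon<\varepsilon_0$ there is a curvature $\kappa=\varepsilon\sum_jc_j\cos\omega_js$ such that
$$\|A_\kappa(E)^{-1}\|\le C\varepsilon^{-r}.$$
The sum has at most $C$ terms, with $|c_j|\le C$ and $C^{-1}\le\omega_j\le C$. The constants $C$ and $\varepsilon_0$ depend only on $J$.

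*Proof.* Choose $J$ so that $|\sum l_np_n|$ is bounded below on $J$ for all integer vectors $l$ with $0<\sum|l_n|\le4$. Put $\lambda=\varepsilon^r$. Numbers $q_n=p_n+O(\lambda)$ will be chosen below. We fix a small $\delta>0$ first, and then take $\varepsilon$ small.

*Reduction to a matrix.* The operator $A_0(E)$ multiplies $\hat\psi_n(\xi)$ by $\xi^2+E_n-E$. Let $P$ project onto the $2N$ windows consisting of mode $n\le N$ and frequencies $\xi=\pm q_n+t$, $|t|<\delta$. Then $\operatorname{Ran}P\cong L^2((-\delta,\delta);\mathbb C^{2N})$.

The compression of $A_\kappa(E)$ to the complement of $\operatorname{Ran}P$ has an inverse of norm $O_\delta(1)$. It therefore suffices to invert the Schur complement on $\operatorname{Ran}P$ with norm $O(1/\lambda)$. Multiply this Schur complement on both sides by $\operatorname{diag}(2p_n)^{-1/2}$. We will arrange that the result is multiplication by
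$$\Lambda(t)=\begin{pmatrix}t+\lambda X&\lambda Y\\ \lambda Y&-t+\lambda X\end{pmatrix},$$
up to two errors. The first is multiplication by a matrix of norm at most $C\delta(|t|+\lambda)$, with $C$ independent of $\delta$. The second is an operator of norm $O_\delta(\varepsilon\lambda)$.

We have $\det\Lambda(t)=\det\big(\lambda^2(X+Y)(X-Y)-t^2\big)$. Suppose that
$$(X+Y)(X-Y)\ \text{has no eigenvalue in }[0,\infty).\tag{6}$$
Then $\|\Lambda(t)^{-1}\|\le C/(|t|+\lambda)$ by homogeneity, and a Neumann series finishes the proof.

In each case below, the free symbol on a window is
$$2p_n(\pm t+q_n-p_n)+O(t^2+\lambda^2).$$
Replacing the frequencies $\pm q_n+t$ by $\pm p_n$ in the couplings produces an error of the first kind.

*Case $N\ge2$.* Here $r=1$. Take
$$\kappa=2\varepsilon\sum_{n<N}\big[c_n^-\cos((q_n-q_{n+1})s)+c_n^+\cos((q_n+q_{n+1})s)\big].$$
Terms of second and higher order in $\kappa$ are errors of the second kind. By the choice of $J$, the first-order term connects only windows of adjacent modes, and it preserves $t$. It gives
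$$X_{n,n+1}=\frac{c_n^-M_{n,n+1}(p_np_{n+1})}{2\sqrt{p_np_{n+1}}},\qquad Y_{n,n+1}=\frac{c_n^+M_{n,n+1}(-p_np_{n+1})}{2\sqrt{p_np_{n+1}}}.$$
By (4),
$$M_{n,n+1}(\pm p_np_{n+1})=\tfrac12U_{n,n+1}\big((p_n\pm p_{n+1})^2+\beta_n\big)\ne0 .$$
Setting $q_n=p_n+\varepsilon X_{nn}$, we can thus realise any real symmetric tridiagonal $X,Y$ with $Y_{nn}=0$.

Split $N$ into blocks of sizes 2 and 3. On a block of size 2, take $X=0$ and $Y_{12}=Y_{21}=1$. The product in (6) is then minus the identity. On a block of size 3, take
$$X+Y=\begin{pmatrix}-\frac12&1&0\\1&0&1\\0&1&1\end{pmatrix},\qquad X-Y=\begin{pmatrix}-\frac12&0&0\\0&0&-1\\0&-1&1\end{pmatrix}.$$
The product has characteristic polynomial $x^3+\frac34x^2+\frac34x+\frac14$. So (6) holds.

*Case $N=1$, mixed conditions.* Take $q_1=p_1=p$ and $\kappa=2\varepsilon\cos2ps$. Then $X=0$ and $2pY=M_{11}(-p^2)=1/\pi$, so (6) holds.

*Case $N=1$, pure conditions.* Here $r=2$. Take $\kappa=2\varepsilon\cos q_1s$ and write $p=p_1$. The first-order term maps mode 1 into the modes $n\ge2$, so it contributes only through the second-order part of the Schur complement. Each path $\xi_1\to\xi_2\to\xi_3$ with steps $\pm q_1$ contributes $\varepsilon^2G(\xi_1,\xi_2,\xi_3)$, and the remainder is $O_\delta(\varepsilon^3)$. Choose
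$$q_1=p-\varepsilon^2\,\frac{G(p,0,p)+G(p,2p,p)}{2p}.$$
Then $X=0$, and $2pY=G(p,0,-p)\ne0$ by (5). So (6) holds. ∎

## 5. Proof of Theorem 3

Fix a countable dense set of compactly supported $f\in L^2(\Pi)$. We write $\mu_f$ for $\mu_f^{\theta'}$.

### 5.1. The spectral measures are generically zero-dimensional

Let $J$ be as in Lemma 5, with $2r\alpha<1$. Let $O_{f,J,m}$ be the set of $\theta\in\mathcal T_\alpha$ for which there is a finite union $S$ of open intervals $S_i$ with
$$\sum_i|S_i|^{1/m}<2^{-m},\qquad\mu_f(J\setminus S)<2^{-m}.$$
This set is open by (3). We show that it is dense.

*Construction.* Let $\theta_0\in\mathcal T_\alpha\cap C_c^\infty$. Choose $\nu>0$ with $(2+\nu)r\alpha<1$, and put $\lambda=\varepsilon^r$. By Lemma 5, we can cover $J$ by $n_*\asymp1/\lambda$ intervals $J_i$, with curvatures $\kappa_i$ satisfying $\|A_{\kappa_i}(E)^{-1}\|\le C/\lambda$ for all $E\in J_i$.

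Put $\ell=\lambda^{-1-\nu}$ and $L=n_*\ell$. On each of the two intervals
$$L+(i-1)\ell<|s|<L+i\ell,$$
add to $\theta_0$ the mean-zero primitive of $\kappa_i$, smoothly cut off within distance 1 of the endpoints. Call the result $\theta$, and put $k=\theta'$. Every seminorm of $\theta-\theta_0$ is
$$O(\varepsilon L^\alpha)=O(\varepsilon^{1-(2+\nu)r\alpha}),$$
so $\theta\to\theta_0$ as $\varepsilon\to0$.

Put $\tau=\exp(-\lambda^{-\nu/2})$. Restrict $H_k$ to $|s|<2L$, with Dirichlet conditions at the ends. By min–max comparison with the straight box, this operator has $O(L)$ eigenvalues below $\max J+1$. Let $S$ be the union of the open intervals of radius $\tau^{1/4}$ around them. The condition on the lengths holds for small $\varepsilon$.

*Decay in the barriers.* Let $E\in J_i\setminus S$. Solve $A_k(E)v=f$ in the box, so that $\|v\|_{H^1}\le C\tau^{-1/4}$. Let $\mathcal I$ be either of the two intervals of length $\ell-2$ on which $k=\kappa_i$.

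Cut $v$ off at the ends of $\mathcal I$. By (2), the result is $A_{\kappa_i}(E)^{-1}$ applied to a functional of norm $O(\|v\|_{H^1})$ supported near those ends. Conjugation by $\exp(c\lambda\operatorname{dist}(s,\mathbb R\setminus\mathcal I))$ changes $A_{\kappa_i}(E)$ by $O(c\lambda)$. For small $c$, the conjugated inverse is therefore still $O(1/\lambda)$; this is the Combes–Thomas argument. On the unit cell in the middle of $\mathcal I$, the $H^1$ norm of $v$ is thus at most
$$C\lambda^{-1}e^{-c\lambda\ell/3}\|v\|_{H^1}\le\tau^{3/4}.$$

*The spectral measure.* Cut $v$ off in these two middle cells. This gives $A_k(E)(\zeta v)=f+g$ with $\|g\|_{V^*}\le C\tau^{3/4}$. If $\varphi$ is a unit vector in the spectral subspace of $[E-\tau,E+\tau]$, then
$$\Big|\int f\bar\varphi\Big|\le C\tau\|v\|+C\|g\|_{V^*}\le C\tau^{3/4}.$$
So $\mu_f([E-\tau,E+\tau])\le C\tau^{3/2}$. Covering $J\setminus S$ by $O(1/\tau)$ such intervals gives $\mu_f(J\setminus S)\le C\tau^{1/2}$. This proves density.

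If $\theta\in\bigcap_mO_{f,J,m}$, with corresponding sets $S^{(m)}$, then $\mu_f|_J$ is carried by $\limsup_m S^{(m)}$. That set has Hausdorff dimension zero. Countably many intervals $J$ cover $\{E:\alpha<\alpha_c(E)\}\setminus Z$, and $Z$ is countable. Baire's theorem now gives the second assertion of Theorem 3.

### 5.2. Generically there are no embedded eigenvalues

Zero is never an eigenvalue. Fix a compact interval $J\subset[E_N,E_{N+1})$ with $0\notin J$. By (3), the set of $\theta$ with $\mu_f(\{E\})<1/m$ for all $E\in J$ is open. By Baire's theorem, the following lemma completes the proof.

**Lemma 6.** Every nonempty open $\mathcal U\subset\mathcal T_\alpha$ contains a $\theta\in C_c^\infty$ for which $H_{\theta'}$ has no eigenvalue in $J$.

*Proof.* **Step 1: a minimal counterexample.** Suppose $\operatorname{supp}\theta\subset(-R,R)$. An eigenfunction with eigenvalue $E\in J$ has the form
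$$\sum_{m>N}b_m^\pm e^{-\gamma_m|s|}\chi_m\quad\text{for }\pm s>R,\qquad\gamma_m=\sqrt{E_m-E}.$$
The decay is uniform over $J$, so normalised eigenfunctions form a precompact set in $L^2$. The total multiplicity in $J$ is therefore finite. Let $m_0$ be its minimum over $\mathcal U\cap C_c^\infty$, and let $\mathcal M$ be the set of minimisers. Assume $m_0>0$.

Let $\theta\in\mathcal M$ and $\vartheta\in C_c^\infty$. By the same compactness, orthonormal systems of such eigenfunctions for $\theta+\varepsilon\vartheta$ converge, along a sequence $\varepsilon\to0$, to orthonormal systems for $\theta$. The convergence is strong in $L^2$ and weak in $V$. Hence $\theta+\varepsilon\vartheta\in\mathcal M$ for small $\varepsilon$, and an eigenbasis subconverges to an eigenbasis.

By unique continuation, no eigenfunction vanishes on $s>R$. So there is a largest $n\ge N$ such that $b_m^+=0$ for all $m\le n$, all $\theta\in\mathcal M$, and all eigenfunctions with eigenvalue in $J$. Fix $\theta\in\mathcal M$ and an eigenfunction $\psi$, with eigenvalue $E\in J$, for which $b:=b_{n+1}^+\ne0$. Put $k=\theta'$.

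**Step 2: a solution that does not decay in mode $n$.** Put $d_m=i$ for $m\le N$ and $d_m=\gamma_m$ for $m>N$. On $(-R,R)\times I$, seek $w$ such that
$$a_{k,E}(w,\varphi)+\sum_{\pm}\sum_md_m\,w_m(\pm R)\,\varphi_m(\pm R)=\varphi_n(R)$$
for all restrictions $\varphi$ of elements of $V$.

The left side is symmetric and satisfies a Gårding inequality. It is bounded because $\sum_m m|w_m(\pm R)|^2\le C\|w\|_{H^1}^2$. So the Fredholm alternative applies.

If $w$ is in the kernel, take $\varphi=\bar w$ and imaginary parts. This gives $w_m(\pm R)=0$ for $m\le N$. Then $w$ extends by decaying exponentials to an element of $\ker(H_k-E)$, so $w_n(R)=0$ by the choice of $n$. The right side therefore annihilates the kernel, and a solution $w$ exists.

Extend $w$ mode by mode, using the Cauchy data
$$w_m'(R)=-d_mw_m(R)+\delta_{mn},\qquad w_m'(-R)=d_mw_m(-R).$$
This gives a solution of $A_k(E)w=0$ on $\Pi$ with the following behaviour.

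- The modes $m\le N$ grow at most linearly.
- If $n=N$, then $w_N\not\equiv0$ on $s>R$.
- If $n>N$, then $w_n\sim b'e^{\gamma_ns}$ at $+\infty$, with $b'\ne0$.
- All other components decay exponentially.

Subtracting an eigenfunction, we may also assume that $\int hw\psi'=0$ for all $\psi'\in\ker(H_k-E)$. These integrals converge when $u$ is integrated first.

**Step 3: $F[\psi,w]$ is constant on $s>R$.** Take $\vartheta\in C_c^\infty(R,\infty)$. Let $\psi^\varepsilon\to\psi^0$ be eigenfunctions for $\theta+\varepsilon\vartheta$ as in Step 1, with eigenvalues $E^\varepsilon\to E$.

The function $\psi^\varepsilon$ has no modes $m\le N$ on the far left, and no modes $m\le n$ on the far right. We may therefore cut off these modes of $w$ far away without changing any pairing with $\psi^\varepsilon$ or $\psi^0$. So $w$ may be treated as a fixed element of $V$. Subtracting the equations for $\psi^\varepsilon$ and for $\varphi\in\{\overline{\psi^0},w\}$ gives
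$$(E^\varepsilon-E)\int h_\varepsilon\psi^\varepsilon\varphi=\varepsilon\int\vartheta'F[\psi^\varepsilon,\varphi]\,ds+O(\varepsilon^2).$$

Taking $\varphi=\overline{\psi^0}$ gives $E^\varepsilon-E=O(\varepsilon)$. For $\varphi=w$ the left side is then $o(\varepsilon)$, so $\int\vartheta'F[\psi^0,w]=0$. The limits $\psi^0$ span $\ker(H_k-E)$. Hence $\int\vartheta'F[\psi,w]=0$ for every such $\vartheta$.

**Step 4: contradiction.** As $s\to+\infty$ we have $F[\psi,w]\to0$. By Step 3, it vanishes identically on $s>R$.

If $n>N$, the leading term of $F[\psi,w]$ is
$$\tfrac12bb'\,U_{n,n+1}\big(\beta_n-(\gamma_n+\gamma_{n+1})^2\big)\,e^{(\gamma_n-\gamma_{n+1})s}.$$
It is nonzero by (4), since $(\gamma_n+\gamma_{n+1})^2>E_{n+1}-E_n\ge\beta_n$.

If $n=N$, then $e^{\gamma_{N+1}s}F[\psi,w]=b\sum_{l\le N}y_l+o(1)$, where
$$y_l=M_{l,N+1}(0)\,w_l-\gamma_{N+1}U_{l,N+1}\,w_l',\qquad y_l''=-(E-E_l)y_l .$$
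We claim that $y_N\not\equiv0$. If $E>E_N$, this holds because the numbers $M_{N,N+1}(0)\pm i\gamma_{N+1}p_NU_{N,N+1}$ are nonzero. If $E=E_N$, it holds because
$$M_{N,N+1}(0)=\tfrac12U_{N,N+1}(\beta_N+E_N-E_{N+1})\neq0,$$
by (4) and $E\ne0$. The $y_l$ have distinct frequencies, so their sum does not tend to zero.

Both cases are contradictory, so $m_0=0$. ∎

## 6. Proof of Theorem 2

Let $r$ be the value of $r(\cdot)$ on $J$, so that $\alpha>1/(2r)$. Let $z=E+i\eta$ with $E\in J$ and $0<\eta\le1$. Put $p_n=\sqrt{z-E_n}$ with $\operatorname{Im}p_n>0$, and $p=p_1$. Let $k_R=k1_{(-R,R)}$. Constants in this section are independent of $R$ and $z$.

For compactly supported $f$ and large $R$, the first mode of $\psi=A_{k_R}(z)^{-1}f$ equals $T_R(z)e^{ips}$ on $s>R$. The amplitude $T_R$ is analytic in the upper half-plane. Since $\eta=2\operatorname{Re}p\operatorname{Im}p$,
$$\operatorname{Im}m_{k_R}(z)=\eta\int h|\psi|^2\ge\operatorname{Re}p\;e^{-2R\operatorname{Im}p}\,|T_R(z)|^2.\tag{7}$$
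We shall bound a logarithmic integral of $T_R$ from below.

### Step 1: a nonlinear equation for a growing solution

For small, compactly supported $\kappa$, we seek a solution of $A_\kappa(z)\phi=0$ of the form
$$\phi=\exp\Big(-ips+\int_L^s\sigma\Big)\Psi,\qquad\Psi=\chi_1+v,\qquad v_1=0 .$$
The unknown is $x=(\sigma,v)$. The equation says that, for all compactly supported $\varphi\in V$,
$$\int h^{-1}(\partial_s-ip+\sigma)\Psi\cdot(\partial_s+ip-\sigma)\varphi+h(\Psi_u\varphi_u-z\Psi\varphi)=0,\tag{8}$$
where $h=1-u\kappa$.

For $1\le t\le\infty$ we use the following norms and spaces.

- $\|\kappa\|_t$ is the $\ell^t$ norm of the sequence $\|\kappa\|_{L^\infty(j,j+1)}$.
- $\mathcal E^t$ is the space of pairs $x$, with the $\ell^t$ norm of $\|\sigma\|_{L^2(j,j+1)}+\|v\|_{H^1(Q_j)}$.
- $\mathcal F^t$ is the space of $\ell^t$ sequences $g_j\in H^1(Q_j)^*$, acting by $\varphi\mapsto\sum_jg_j(\varphi|_{Q_j})$.

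Equation (8) holds when $\kappa=0$ and $x=0$. Expanding $h^{-1}$ turns it into
$$\mathcal Lx+\mathcal N_1(\kappa)+\sum_{j\ge2}\mathcal N_j(\kappa,x)=0 .$$
Here $\mathcal N_j$ comes from a $j$-linear map that acts cell by cell with norm at most $C^j$. This uses the bound $\|\sigma\varphi\|_{L^2(Q_i)}\le C\|\sigma\|_{L^2(i,i+1)}\|\varphi\|_{H^1(Q_i)}$.

The operator $\mathcal L$ is a Fourier multiplier. It sends $\sigma$ to mode 1 with symbol $-i(\xi-2p)$. It acts on $v_n$, $n\ge2$, with symbol $(\xi-p-p_n)(\xi-p+p_n)$.

We have $\operatorname{Im}p\asymp\eta$. For $n\ge2$,
$$\operatorname{Im}(p_n-p)=\frac{(E_n-E_1)\operatorname{Im}(p_n+p)}{|p_n+p|^2}\ge c\eta .$$
So in a strip $|\operatorname{Im}\xi|\le c\eta$, the two symbols have modulus at least $c\eta(1+|\xi|)$ and $c\eta^2(|\xi|^2+n^2)$ respectively. By the Paley–Wiener theorem, the block of $\mathcal L^{-1}$ from cell $j$ to cell $i$ has norm at most
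$$C\eta^{-2}e^{-c\eta|i-j|}.\tag{9}$$
Hence $\|\mathcal L^{-1}\|_{\mathcal F^t\to\mathcal E^t}\le K:=C\eta^{-3}$ for all $t$.

Now solve recursively for $x=\sum_{j\ge1}x^{(j)}$, with $x^{(j)}$ homogeneous of degree $j$ in $\kappa$. Hölder's inequality and induction give
$$\|x^{(j)}\|_{\mathcal E^t}\le c_j\|\kappa\|_{jt}^j,$$
where $y=\sum c_j\rho^j$ solves the scalar equation $y=K\big[C\rho+\sum_{j\ge2}C^j(\rho+y)^j\big]$. For complex $|\rho|\le c/K^2$, this equation is a contraction on a disc $|y|\le c'/K$. Cauchy's estimates then give $c_j\le(C\eta^{-6})^j$.

Take $\kappa=k_R1_{(L,\infty)}$ with $L=\lceil C\eta^{-7/(\alpha-1/(2r))}\rceil$. Then $\|\kappa\|_{2r}\le c\eta^7$, with $c$ as small as we wish. The series converges to a solution $x\in\mathcal E^1$ of (8), and
$$\|x\|_{\mathcal E^\infty}\le\tfrac12\min(1,\operatorname{Im}p),\qquad\sum_{j\ge2r}\|x^{(j)}\|_{\mathcal E^1}\le1.\tag{10}$$

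### Step 2: the phase

If $r=2$, the symmetry $(\kappa,u)\mapsto(-\kappa,-u)$ gives $\sigma^{(1)}=\sigma^{(3)}=0$. So in both cases
$$\sigma=\sigma^{(r)}+\sum_{j\ge2r}\sigma^{(j)} .$$
Put $\kappa_*=k1_{(0,R)}$ and define $\Theta_R(z)=-i\int_{\mathbb R}\sigma^{(r)}[\kappa_*]$. We claim that
$$\int_L^\infty\sigma=i\Theta_R(z)+O(\eta^{-b}),\qquad L=O(\eta^{-b}),\tag{11}$$
for some $b\geq1$ depending only on $\alpha$ and $r$.

The terms of degree at least $2r$ contribute $O(1)$ by (10). Every nonzero source term for $x^{(r)}[\kappa]$ contains a factor $\kappa$; for $r=2$ this is because $\sigma^{(1)}=0$. The source is therefore supported in $s\ge L$, and (9) gives $\int_{-\infty}^L|\sigma^{(r)}|\le CK\eta^{-4}$. Finally, $\|\kappa_*-\kappa\|_1\le CL$, so replacing $\kappa$ by $\kappa_*$ changes $x^{(r)}$ by $O(K^3L)$ in $\mathcal E^1$. This proves (11).

To compute $\Theta_R$, test the equation for $x^{(r)}[\kappa_*]$ against $\chi_1$. This is allowed because all terms are summable over the cells. For $r=2$, use also
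$$\hat v^{(1)}_n(\xi)=-\frac{M_{1n}(p(p-\xi))\,\hat\kappa_*(\xi)}{(\xi-p)^2+E_n-z},$$
with the unitary Fourier transform. The result is
$$\Theta_R=\frac{M_{11}(p^2)}{2p}\int_0^Rk\quad(r=1),\qquad\Theta_R=\frac1{2p}\int|\hat\kappa_*(\xi)|^2\,G(p,p-\xi,p)\,d\xi\quad(r=2).$$
Thus $\Theta_R$ is analytic in the upper half-plane and extends analytically to a fixed neighbourhood of $J$. There it is $O(R)$, and it is real on $J$. By Cauchy's estimates,
$$|\operatorname{Im}\Theta_R(E+i/R)|\le C\qquad(E\in J).\tag{12}$$

### Step 3: an upper bound for the amplitude

Let $\zeta$ rise linearly from 0 at $s=L$ to 1 at $s=L+1$. Since $\kappa=k_R$ on $s>L$, the functional $g=A_{k_R}(z)(\zeta\phi)$ is the commutator (2), supported in $\overline{Q_L}$. Put
$$w=A_{k_R}(z)^{-1}g,\qquad\Phi=\zeta\phi-w.$$
Then $A_{k_R}(z)\Phi=0$ and $\|w\|_V\le Ce^{CL}/\eta$. Note that $\Phi$ does not depend on $f$.

For large $j$, Green's formula gives
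$$\int f\Phi=\int_{Q_j}(\Phi_s\psi-\psi_s\Phi).$$
As $j\to\infty$, both $e^{-ips}\psi-T_R\chi_1$ and $e^{ips}\Phi-\exp(\int_L^\infty\sigma)\chi_1$ tend to zero in $H^1(Q_j)$. Hence
$$\int f\Phi=-2ip\,T_R\exp\int_L^\infty\sigma .$$
By (11), the analytic function $\widetilde T_R=T_Re^{i\Theta_R}$ satisfies
$$\log|\widetilde T_R(z)|=\log\Big|\int f\Phi\Big|+O(\eta^{-b})\le C_f\,\eta^{-b}.\tag{13}$$
The last inequality uses (10) and the bound on $w$.

### Step 4: the choice of $f$

Let $\Delta$ be an isosceles triangle in the upper half-plane with base $J$, height less than $1/2$, and base angles less than $\pi/(b+1)$. Fix $z_0$ inside $\Delta$, and take $z=z_0+i/R$.

As $R\to\infty$, both $L$ and $\|w\|_V$ stay bounded. By (10), $|\phi_1(s)|\ge ce^{s\operatorname{Im}p/2}$ for $s\ge L$. So on some fixed cell $Q_j$ we have $\|\Phi\|_{L^2}\ge1$ and $\|\Phi\|_{H^1}\le C$ for all large $R$.

Along a sequence $R\to\infty$, therefore, $\Phi\to\Phi_\infty\ne0$ in $L^2(Q_j)$. Choose $f=1_{Q_j}\overline{\Phi_\infty}$. By (13), along this sequence,
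$$\log|\widetilde T_R(z_0+i/R)|\ge-C.\tag{14}$$

### Step 5: conclusion

Let $\omega$ be the harmonic measure of $\Delta$ at $z_0$. Its density is bounded, and it is positive in the interior of $J$. On the slanted sides it is $O((\operatorname{Im}z)^b)$, by the choice of the angles.

The function $\log|\widetilde T_R(\cdot+i/R)|$ is subharmonic near $\overline\Delta$. By (13), its $\omega$-integral over the slanted sides is bounded above uniformly in $R$. By (14), its integral over $J$ is then bounded below. Combining this with (7) and (12) gives
$$\int_J\log\operatorname{Im}m_{k_R}(E+i/R)\,d\omega(E)\ge-C.\tag{15}$$

Suppose the density of $\mu_f^k$ vanished on a subset of $J$ of positive Lebesgue measure. Then there would be a compact $\mathcal K\subset J$ with $\omega(\mathcal K)>0$ and $\mu^k_f(\mathcal K)=0$. By (3),
$$\int_{\mathcal K}\operatorname{Im}m_{k_R}(E+i/R)\,d\omega\to0 .$$
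By Jensen's inequality, the part of (15) over $\mathcal K$ tends to $-\infty$. The part over $J\setminus\mathcal K$ is bounded above, because $\log y\le y$ and the total masses of the measures are bounded. This contradicts (15).

So the density is positive almost everywhere on $J$. The statements about $\sigma_{\rm ac}$ follow from this and Theorem 1. ∎
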